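\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Trace theorem for degenerate groups]{Trace theorem for degenerate Kleinian groups and sphere-filling curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Trace Theorem in the quantized calculus, and a Weyl law with an explicit constant, for every geometrically infinite Kleinian closed surface group. The Jordan curve of Connes and Sullivan is replaced by the Cannon--Thurston curve. When this curve fills the sphere, the Hilbert transform on the circle computes the Dirichlet integral on the sphere, up to a factor given by the genus and a Lyapunov exponent.
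\end{abstract}

\maketitle

\section{Introduction}

We begin with the groups and curves to be studied. Let $\Gamma$ be a torsion-free Fuchsian group acting on the unit disk $\D,$ such that $S=\D/\Gamma$ is a closed surface of genus $\gen.$ Let $\rho$ be an isomorphism of $\Gamma$ onto a discrete subgroup $G\subset{\rm PSL}(2,\C),$ with limit set $\Lambda(G)\subset\bar\C=S^2.$ By the work of Floyd, Cannon--Thurston and Mj (\cite{Floyd,CT,Mj1,Mj2}), there is a curve
$$Z:\partial\D\to\Lambda(G),\qquad Z\circ\gamma=\rho(\gamma)\circ Z,\quad\gamma\in\Gamma,$$
which covers the limit set. Three cases occur.
\begin{enumerate}[{\rm (i)}]
\item $G$ is geometrically finite. If it has no parabolic elements, then it is quasi-Fuchsian and $Z$ is a Jordan curve.
\item $G$ is geometrically infinite and $\Lambda(G)\ne S^2.$ This is the case for the degenerate boundary groups of Bers (\cite{Bers}). For these, $\Gamma$ can be chosen so that $Z$ is the boundary value of a Riemann mapping.
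\item $G$ is geometrically infinite and $\Lambda(G)=S^2,$ so that $Z$ fills the sphere. This is the case for the fibre of a closed hyperbolic $3$-manifold fibring over the circle.
\end{enumerate}
In the last two cases $G$ is called \emph{degenerate}.

Let $F=2P-1$ be the Hilbert transform on $L_2(\partial\D),$ where $P$ is the Riesz projection. Suppose that $G$ is quasi-Fuchsian, that $Z$ is the Riemann mapping and that $\Lambda(G)$ has dimension $p>1.$ The Trace Theorem of Connes and Sullivan (\cite[IV.3, Theorem 17]{Connes}), proved in full by Connes, Sukochev and Zanin (\cite{CSZ}), says that
$$\Tr_\omega\big((f_0\circ Z)\,|[F,Z]|^p\big)=c\int_{\Lambda(G)}f_0\,d\nu.$$
Here $\Tr_\omega$ is a Dixmier trace, $\nu$ is the $p$-dimensional geometric measure, and $c$ is an undetermined constant which may depend on $\omega.$

For a degenerate group one has $p=2,$ and it turns out that the left hand side is always zero. The ideal $\mathcal L_{1,\infty}$ has to be replaced by one adapted to the group. Let $w_0\ge w_1\ge\cdots$ be the numbers $\|g\|^{-2},$ $g\in G,$ where $\|g\|$ is the operator norm on $\C^2.$ Set
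$$N(\e)={\rm Card}\{g\in G:\ \|g\|^{-2}>\e\},$$
and let $\mathcal L_G$ be the principal ideal generated by $\diag(w_k^2).$ A trace on $\mathcal L_G$ is called \emph{normalised} if it is positive, vanishes on operators of finite rank and equals $1$ on $\diag(w_k^2).$ Such traces exist (Subsection \ref{traces}).

We also need the Lyapunov exponent of $\rho.$ Follow a geodesic of $\D$ (curvature $-1$) for time $\tau,$ and let $\gamma_\tau(0)$ be a nearest point of the orbit $\Gamma(0).$ By the subadditive ergodic theorem, the limit
$$\beta=\lim_{\tau\to\infty}\frac1\tau\log\|\rho(\gamma_\tau)\|^2$$
exists and is the same for almost every geodesic.

The following theorem is our main result. It assumes nothing about the injectivity radius, and $G$ may contain parabolic elements. Gradients refer to the unit sphere, and $dA$ denotes area on the unit sphere or in the plane.

\begin{theorem}\label{main}
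Let $G=\rho(\Gamma)$ be degenerate, let $f\in C^1(S^2)$ and let $u=f\circ Z.$
\begin{enumerate}[{\rm (a)}]
\item\label{ma} We have $|[F,u]|^2\in\mathcal L_G.$ The number of singular values of $[F,u]$ larger than $\e$ satisfies the Weyl law
$$n_{[F,u]}(\e)=\frac1{\pi^2}\iint_{|u(x)-u(y)|>\e}\frac{|dx|\,|dy|}{|x-y|^2}+o(N(\e)),\quad\e\downarrow0.$$
Both sides are comparable to $N(\e),$ unless $\nabla f$ vanishes identically on $\Lambda(G).$
\item\label{mb} For every normalised trace $\varphi$ on $\mathcal L_G,$ there is a non-zero $2$-dimensional geometric\footnote{That is, a finite positive measure $\nu$ with $\nu(gE)=\int_E|g'|^2d\nu$ for all $g\in G$ and all Borel sets $E.$ We use the spherical derivative.} measure $\nu_\varphi$ on $\Lambda(G),$ independent of $f,$ such that
$$\varphi\big((f_0\circ Z)\,|[F,f\circ Z]|^2\big)=\int_{\Lambda(G)}f_0\,|\nabla f|^2d\nu_\varphi,\quad f_0\in C(S^2).$$
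\item\label{mc} If $\Lambda(G)=S^2,$ then $d\nu_\varphi=\frac4\pi(\gen-1)\beta\,dA$ for every $\varphi,$ and the singular values satisfy
$$\lim_{k\to\infty}\frac{\mu(k,[F,f\circ Z])^2}{w_k^2}=\frac{4(\gen-1)\beta}{\pi}\int_{S^2}|\nabla f|^2dA.$$
\item\label{md} Suppose that $\infty\notin\Lambda(G)$ and that $\rho$ is induced by a conformal mapping of $\D$ onto a component $\Omega$ of $\bar\C\setminus\Lambda(G).$ Then $Z$ is the boundary value of this mapping and, with $\delta(z)={\rm dist}(z,\Lambda(G)),$
$$n_{[F,Z]}(\e)\sim\frac4\pi\int_{\{z\in\Omega:\ \e<\delta(z)<1\}}\frac{dA(z)}{\delta(z)^2},\quad\e\downarrow0.$$
\end{enumerate}
\end{theorem}

If $G$ has a unique $2$-dimensional geometric probability measure on $\Lambda(G),$ the proof also shows that $\nu_\varphi$ does not depend on $\varphi.$ Without uniqueness we make no such claim. Punctured surfaces $S$ are not treated here.

For the original curves of Cannon and Thurston, the sequence $w_k$ can be computed as well.

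\begin{corollary}\label{fibred}
Let $M$ be a closed orientable hyperbolic $3$-manifold fibring over $\mathbb R/\mathbb Z$ with fibre $S,$ and let $Z$ be the associated sphere-filling curve. Let $\alpha$ be the harmonic $1$-form in the class of the fibration. For every $f\in C^1(S^2),$
$$\lim_{k\to\infty}k\sqrt{\log k}\ \mu(k,[F,f\circ Z])^2=\frac{(2\gen-2)\,\beta}{\sqrt{\pi\,{\rm vol}(M)}\ \|\alpha\|_{L_2(M)}}\int_{S^2}|\nabla f|^2dA.$$
\end{corollary}

Thus a Fredholm module on the circle recovers the Dirichlet integral, and hence the conformal structure, of the sphere. In \cite[IV.4]{Connes} this is done with a Fredholm module on the surface itself.

The closest earlier results are \cite{CSZ} and its counterpart for Julia sets \cite{CMSZ}. Both concern quasicircles with uniformly hyperbolic dynamics. For general symbols, Dixmier traces of Hankel operators are studied in \cite{GG,GU}; those papers show that the traces often depend on $\omega,$ so that no Weyl law holds. Traces on ideals such as $\mathcal L_G$ are studied in \cite{AGPS,PT}. Geometric measures of degenerate groups go back to Sullivan (\cite{Su1}). Their orbits were counted by Epstein (\cite{Ep}) in the periodic case and by Boulanger (\cite{Bou}) when the injectivity radius is bounded below. Under the latter assumption, $w_k$ is comparable to $k^{-1/2}(\log k)^{-3/4}$ in case (ii) and to $k^{-1/2}(\log k)^{-1/4}$ in case (iii).

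The proof in \cite{CSZ} depends on convex cocompactness and on the uniqueness of the geometric measure. We use instead the representation of ${\rm PSL}(2,\C)$ on its quotient by $G,$ in the tradition of \cite{LP,MO,Bou}, to show that the set of matrices $G$ is asymptotically invariant under dilations (Section \ref{growth}). This invariance passes to the double integral in \eqref{ma} (Section \ref{pairs}) and to the spectrum of $[F,u]$ (Section \ref{key}). Since the exponent is $2,$ the Hilbert--Schmidt norm then forces the two leading coefficients to agree (Section \ref{proofa}).

\section{Preliminaries}

\subsection{General notation}
For a compact operator $T,$ we write $\mu(k,T),$ $k\ge0,$ for the singular values, $n_T(\e)$ for the number of those exceeding $\e,$ and $\|T\|_q$ for the Schatten norm. If $T$ is a function on a measure space, $n_T(\e)$ is the measure of $\{|T|>\e\}$ and $\|T\|_q$ is the $L_q$-norm. In both cases
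\begin{equation}\label{fan}
\begin{gathered}
n_{T+T'}(a+b)\le n_T(a)+n_{T'}(b),\qquad n_{TT'}(ab)\le n_T(a)+n_{T'}(b),\\
n_T(a)\le a^{-q}\|T\|_q^q.
\end{gathered}
\end{equation}
Throughout, $G,$ $f$ and $u$ are as in Theorem \ref{main}; the function $f$ may be complex valued. Positive constants $c,C$ may depend on these data. The sign $\asymp$ denotes a two-sided estimate, and estimates involving $\e$ are meant for small $\e.$

\subsection{Three differentials}\label{three}
Let $L$ be the measure $|x-y|^{-2}|dx||dy|$ on $\partial\D\times\partial\D.$ Let $\omega$ be a measurable function on $\D$ with $\omega(z)\asymp1-|z|.$ For $v\in L_\infty(\partial\D)$ with harmonic extension $\tilde v,$ set
\begin{align*}
\T_1v&=[F,v],\\
(\T_2v)(x,y)&=v(x)-v(y)&&\text{on }(\partial\D\times\partial\D,\ \pi^{-2}L),\\
\T_3v&=\omega\cdot(\partial\tilde v,\bar\partial\tilde v)&&\text{on }(\D,\ \tfrac4\pi\omega^{-2}dA).
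\end{align*}
Peller's theorem and the standard descriptions of the Besov space $B^{1/q}_{q}$ (see Chapter 6 and Appendix 2 in \cite{Peller}) give
\begin{equation}\label{peller}
\|\T_1v\|_q\asymp\|\T_2v\|_q\asymp\|\T_3v\|_q,\quad1<q<\infty.
\end{equation}
For $q=2,$ expansion in a Fourier series gives the equalities
\begin{equation}\label{isometry}
\|\T_1v\|_2^2=\|\T_2v\|_2^2=\|\T_3v\|_2^2=4\sum_{n\in\mathbb Z}|n||\hat v(n)|^2.
\end{equation}

\subsection{Hyperbolic space}
The group $\G={\rm PSL}(2,\C)$ acts on the ball model $\B,$ and $K={\rm PSU}(2)$ fixes the centre $o.$ Hyperbolic distance in $\B$ or $\D$ is denoted by $d,$ and Euclidean distance by $|x-y|.$ Every $h\in\G$ can be written as
$$h=k_1\diag(e^{r/2},e^{-r/2})k_2,\qquad k_1,k_2\in K,\quad r=d(o,ho)=\log\|h\|^2.$$
The Haar measure is $dh=4\pi\sinh^2r\,dr\,dk_1dk_2.$ The points $h^+=k_1(\infty)$ and $h^-=k_2^{-1}(0)$ are the directions of $ho$ and $h^{-1}o.$ If $x\in S^2$ is the line spanned by $\zeta\in\C^2$ and $t=\frac12|x-h^-|,$ then
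\begin{equation}\label{derivative}
|h'(x)|=\frac{\|\zeta\|^2}{\|h\zeta\|^2}=\frac1{e^rt^2+e^{-r}(1-t^2)},\qquad|hx-h^+|\le\frac{2e^{-r}}t.
\end{equation}
We write $\varsigma$ for the probability measure $dA/4\pi$ on $S^2.$

\subsection{Degenerate groups}
The manifold $\B/G$ has infinite volume, and it is tame by Bonahon's theorem (\cite{Bon}). We use two known consequences of tameness.
\begin{enumerate}
\item[(K1)] The critical exponent of $G$ is $2,$ that is, $\limsup_{R\to\infty}R^{-1}\log N(e^{-R})=2$ (\cite{Ca1,Su2}).
\item[(K2)] If $\Lambda(G)=S^2,$ then every positive harmonic function on $\B/G$ is constant (\cite{Ca2}).
\end{enumerate}
From now on, ``geometric'' means $2$-dimensional geometric. The Poisson integral of a geometric measure is $G$-invariant. Hence, if $\Lambda(G)=S^2,$ every geometric measure is a multiple of $\varsigma.$ In all cases, a non-zero geometric measure on $\Lambda(G)$ has full support there, because $G$ acts minimally on $\Lambda(G).$

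\subsection{The curve $Z$}\label{curve}
Fix a relatively compact fundamental polygon $\F\subset\D$ for $\Gamma.$ Set
$$|\gamma|=d(0,\gamma(0)),\qquad w_\gamma=\|\rho(\gamma)\|^{-2},\qquad w(z)=w_\gamma\ \text{ for }z\in\gamma\F.$$
Since $\B$ is contractible, there is a smooth map $\Theta:\D\to\B$ with $\Theta\circ\gamma=\rho(\gamma)\circ\Theta.$ It is Lipschitz for the hyperbolic metrics, because $S$ is compact. In Euclidean terms,
\begin{equation}\label{theta}
1-|\Theta(z)|\asymp w(z),\qquad(1-|z|)|\nabla\Theta(z)|\le Cw(z).
\end{equation}
The series $\sum w_\gamma^4$ and $\sum e^{-4|\gamma|/3}$ converge by volume comparison. By the H\"older inequality,
\begin{equation}\label{integrable}
\int_\D|\nabla\Theta|\,dA\le C\sum_\gamma w_\gamma e^{-|\gamma|}<\infty.
\end{equation}
So $\Theta$ has a radial limit $Z(x)\in\Lambda(G)$ at almost every $x\in\partial\D.$ By the Lipschitz property, it has the same limit along every geodesic ending at $x.$ In particular $Z$ is equivariant. This is the Cannon--Thurston map; we never use its continuity.

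We have $Z(x)\ne Z(y)$ for almost all $(x,y).$ Otherwise $Z$ would be almost everywhere constant, by the ergodicity of $\Gamma$ on $\partial\D\times\partial\D.$ Then $G$ would fix a point of $S^2,$ which is impossible for a discrete group that is not virtually abelian.

\subsection{Geodesics in the disk}
We regard $L$ as an invariant measure on the oriented geodesics of $\D.$ Its product with arc length is a measure $dv$ on the unit tangent bundle $T^1\D.$ It equals one half of the product of hyperbolic area and angle, so that
\begin{equation}\label{mass}
\int_{T^1S}dv=4\pi^2(\gen-1).
\end{equation}
Let $v_\tau\in\D$ be the position at time $\tau$ of the geodesic with initial vector $v.$ Averaging over circles of radius $r$ has norm at most $C(1+r)e^{-r/2}$ on $L_2$ of the hyperbolic plane (this is the standard bound for the spherical function at the bottom of the spectrum). Thus, for $\phi\ge0,$ with norms taken for hyperbolic area,
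\begin{equation}\label{decay}
\int_{T^1\D}\phi(v_0)\phi(v_r)\,dv\le C(1+r)e^{-r/2}\|\phi\|_2^2.
\end{equation}

\subsection{Traces on $\mathcal L_G$}\label{traces}
Lemma \ref{dilation} below shows that $N(t\e)/N(\e)\to t^{-2}.$ It follows that $N(w_k)\sim k,$ that $w_k^2$ is regularly varying of index $-1,$ and that
$$|T|^2\in\mathcal L_G\iff\mu(k,T)=O(w_k)\iff n_T(\e)=O(N(\e)).$$
Dixmier's construction therefore yields normalised traces. One uses the partial sums of the singular values if $\sum w_k^2=\infty,$ and their tails otherwise (see \cite{AGPS}).

For every trace $\varphi$ and every $0\le T\in\mathcal L_G,$ we have $\varphi(T)=\varphi(\diag\mu(T))$ (\cite{LSZ}). In particular $\varphi(T^*T)=\varphi(TT^*)$ when $|T|^2\in\mathcal L_G.$ By polarisation,
\begin{equation}\label{cyclic}
\varphi(TT')=\varphi(T'T)\quad\text{whenever }|T|^2,|T'|^2\in\mathcal L_G.
\end{equation}

\section{Distribution of the matrices in $G$}\label{growth}

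\subsection{Coefficients of unitary representations}
The next lemma is a form of Harish-Chandra's asymptotics; compare \cite{MO}. We give a proof because we need uniformity near the trivial representation, and positivity of the leading term.

\begin{lemma}\label{coefficients}
Let $U$ be a unitary representation of $\G$ on a separable Hilbert space, with no invariant vectors, and let $v$ be a $K$-finite vector. There are a measure space $Y,$ a measurable function $s:Y\to[\frac12,1)$ and a continuous map $x\mapsto j_x$ from $S^2$ to $L_2(Y)$ such that, with $r=d(o,ho),$
$$\langle U_hv,v\rangle=c(r,h^-,h^+)+O(e^{-r/4}),\qquad c(r,x,y)=\int_Ye^{(s-1)r}j_x\overline{j_y}.$$
If $v$ is $K$-invariant, then $j_x$ does not depend on $x.$
\end{lemma}
\begin{proof}
Decompose $U$ into a direct integral of irreducible representations. It suffices to treat each of these with an error at most $C\|v\|^2e^{-r/4}$ and with $\|j\|_{C^1(S^2)}\le C\|v\|,$ where $C$ depends only on the $K$-types of $v.$ In a tempered representation, the whole coefficient is at most $C\|v\|^2r/\sinh r$ by \cite{CHH}, and we take $j=0.$

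The remaining representations form the complementary series (\cite[Chapter XVI]{Knapp}). Here $0<s<1,$ the vectors are functions on $S^2,$ and
$$U_hv=|(h^{-1})'|^{1+s}v\circ h^{-1},\qquad\langle v,v'\rangle=\int v\,\overline{Jv'}\,d\varsigma,$$
$$(Jv)(x)=\int\Big(\frac{|x-y|}2\Big)^{2s-2}v(y)\,d\varsigma(y).$$
A change of variables gives
\begin{equation}\label{model}
\langle U_hv,v'\rangle=\int v(x)\,|h'(x)|^{1-s}\,\overline{(Jv')(hx)}\,d\varsigma(x).
\end{equation}
On spherical harmonics of degree $l,$ the operator $J$ is the scalar
$$\lambda_l=\frac1s\prod_{i=1}^l\frac{i-s}{i+s},$$
which decreases with $l.$ Let $v,v'$ be spherical harmonics of degrees $l,l'.$ We may assume $l\le l',$ since we can interchange $v$ and $v'$ and replace $h$ by $h^{-1}.$ Then
\begin{equation}\label{types}
\|v\|_\infty\|Jv'\|_{C^1}\le C(\lambda_{l'}/\lambda_l)^{1/2}\|v\|\|v'\|\le C\|v\|\|v'\|,
\end{equation}
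with $C$ independent of $s.$

If $s<\frac12,$ then $\int|h'|^{1-s}d\varsigma=\frac{\sinh sr}{s\sinh r}\le2e^{-r/2},$ and again we take $j=0.$ Let $s\ge\frac12.$ Put $t=\frac12|x-h^-|$ and $\eta=\min(1,e^{-r}/t).$ By \eqref{derivative},
$$|h'(x)|^{1-s}=e^{(s-1)r}t^{2s-2}(1+O(\eta)),\qquad|hx-h^+|\le2\eta.$$
Moreover $t^{2s-2}\eta\le e^{-r/2}t^{-3/2},$ and $t^{-3/2}$ is integrable on $S^2.$ Hence \eqref{model} and \eqref{types} give
$$\langle U_hv,v'\rangle=e^{(s-1)r}(Jv)(h^-)\overline{(Jv')(h^+)}+O(e^{-r/2}\|v\|\|v'\|).$$
Summing over the $K$-types, we obtain the assertion with $j_x=(Jv)(x).$ The bound on $j$ holds because $\lambda_l\le2.$
\end{proof}

\subsection{Limit measures}
Let $\X$ be the space of non-zero complex $2\times2$ matrices $\xi$ with $\det\xi\in[0,\infty),$ taken up to sign. Let $\X_0\subset\X$ consist of the matrices of rank one. For $\xi\in\X_0,$ denote by $\xi^+\in S^2$ its image and by $\xi^-\in S^2$ its kernel. The fibres of $\xi\mapsto(\xi^+,\xi^-)$ are the orbits of $\C^*.$ Consider the measures
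$$m_\e=\frac1{N(\e)}\sum_{g\in G}\delta_{\sqrt\e\,g}\quad\text{on }\X.$$
A \emph{limit measure} is a vague limit of $m_\e$ along a sequence $\e\to0.$ It is carried by $\X_0,$ because $\det(\sqrt\e\,g)=\e.$

\begin{lemma}\label{dilation}
Every sequence $\e\to0$ has a subsequence along which $m_\e$ converges. Every limit measure $m$ satisfies $m\{\|\xi\|<1\}=1$ and
\begin{equation}\label{homog}
\int\Phi(\lambda\xi)\,dm(\xi)=|\lambda|^{-4}\int\Phi\,dm,\quad\lambda\in\C^*,\ \Phi\in C_c(\X_0).
\end{equation}
Along the subsequence, $\int\Phi\,dm_\e\to\int\Phi\,dm$ for every bounded Borel function $\Phi$ on $\X$ which vanishes for large $\|\xi\|$ and is continuous at $m$-almost every point. Finally, $N(t\e)/N(\e)\to t^{-2}$ for every $t>0,$ and $N(\e)=o(\e^{-2}).$
\end{lemma}
\begin{proof}
Let $U$ act by right translations on $L_2(G\backslash\G).$ For a real $\phi\in C_c(\G),$ let $v(h)=\sum_{g\in G}\phi(gh).$ If $\Psi$ is bounded and compactly supported, unfolding gives
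\begin{equation}\label{unfold}
\int_\G\Psi(h)\langle U_hv,v\rangle\,dh=\sum_{g\in G}\iint\Psi(h_1^{-1}gh_2)\phi(h_1)\phi(h_2)\,dh_1dh_2.
\end{equation}

{\bf Step 1:} Take a non-zero right $K$-invariant $\phi_0\ge0,$ with corresponding vector $v_0.$ Its leading term in Lemma \ref{coefficients} is $c_0(r)=\int_Ye^{(s-1)r}|j|^2.$ Apply \eqref{unfold} to the indicator of $\{d(o,ho)<R\}.$ For a constant $a$ depending on the support of $\phi_0,$ we get
$$cN(e^{-R+a})\le\int_0^Rc_0(r)\sinh^2r\,dr+O(e^{7R/4})\le CN(e^{-R-a}).$$
By (K1), the essential supremum of $s$ on $\{j\neq0\}$ is $1.$ Consequently $e^{\eta r}c_0(r)\to\infty$ for every $\eta>0,$ and $c_0(r+t)/c_0(r)\to1$ for every $t.$ It follows that
\begin{equation}\label{compare}
N(e^{-R})\asymp e^{2R}c_0(R).
\end{equation}
Since $s<1,$ we have $c_0(R)\to0$ and so $N(\e)=o(\e^{-2}).$ We also obtain
\begin{equation}\label{tight}
\limsup_{\e\to0}m_\e\{\|\xi\|<b\}=\limsup_{\e\to0}\frac{N(\e/b^2)}{N(\e)}\le Cb^4,\quad b>0.
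\end{equation}
This gives the convergent subsequences. It also shows that no mass escapes to $\xi=0,$ which gives the convergence for the stated class of Borel functions.

{\bf Step 2:} Let $\phi$ be right $K$-finite, and choose $\phi_0\ge|\phi|$ as in Step 1. Then $|\langle U_hv,v\rangle|\le\langle U_hv_0,v_0\rangle.$ Given $x$ and $r,$ there is a half-turn $h$ with $d(o,ho)=r$ and $h^+=h^-=x.$ Applying Lemma \ref{coefficients} to this $h,$ we find that, for large $r$ and all $x,$
$$\int_Ye^{(s-1)r}|j_x|^2=c(r,x,x)\le2c_0(r).$$
Split $Y$ into the sets $\{s>1-\eta\}$ and $\{s\le1-\eta\},$ and use the Cauchy--Schwarz inequality. For $t$ in a bounded interval,
$$|c(R+t,x,y)-c(R,x,y)|\le C\eta\,c_0(R)+O(e^{-\eta R}).$$
Since $\eta$ is arbitrary, the left hand side is $o(c_0(R)),$ uniformly in $x,y$ and such $t.$

{\bf Step 3:} For $\Phi\in C_c(\X),$ put $\tilde\Phi(\xi)=\iint\Phi(h_1^{-1}\xi h_2)\phi(h_1)\phi(h_2)dh_1dh_2.$ Apply \eqref{unfold} to $\Psi(h)=\Phi(\sqrt\e\,h),$ with $\e=e^{-R}$ and $r=R+t.$ Only bounded $t$ contribute, and $\sqrt\e\,h=e^{t/2}k_1\diag(1,e^{-r})k_2.$ By Step 2 and \eqref{compare}, the sum $\sum_g\tilde\Phi(\sqrt\e\,g)$ differs by $o(N(\e))$ from
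$$\pi e^{2R}\iiint\Phi\big(e^{t/2}k_1\diag(1,0)k_2\big)\,c(R,k_2^{-1}(0),k_1(\infty))\,e^{2t}dt\,dk_1dk_2.$$
Let $\Phi_\lambda\in C_c(\X)$ agree with $\Phi(\lambda\,\cdot)$ on $\X_0.$ Replacing $\Phi$ by $\Phi_\lambda$ multiplies the last expression by $|\lambda|^{-4}.$ To see this, translate $t$ and multiply $k_1$ on the right by a diagonal unitary matrix. Hence $\int\tilde\Phi_\lambda dm=|\lambda|^{-4}\int\tilde\Phi\,dm.$

Now approximate an approximate identity in $L_1(\G)$ by right $K$-finite functions $\phi$ supported in a fixed compact set. Then $\tilde\Phi\to\Phi$ and $\tilde\Phi_\lambda\to\Phi_\lambda$ uniformly, with supports in a fixed compact set. This proves \eqref{homog}. In particular the spheres $\{\|\xi\|=b\}$ are $m$-null. Therefore $m\{\|\xi\|<1\}=1,$ and $N(t\e)/N(\e)\to m\{\|\xi\|<t^{-1/2}\}=t^{-2}$ along every convergent subsequence.
\end{proof}

For an operator or function $T,$ let $T^{>\e}=T\chi_{(\e,\infty)}(|T|)$ and $T^{\le\e}=T-T^{>\e}.$ Suppose that $T$ is bounded and $n_T=O(N).$ Then Karamata's theorem (\cite[Section 1.5]{BGT}) gives
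\begin{equation}\label{karamata}
\|T^{>\e}\|_q^q\le C\e^qN(\e)\quad(q<2),\qquad\|T^{\le\e}\|_q^q\le C\e^qN(\e)\quad(q>2).
\end{equation}
This applies to the sequence $\{w_\gamma\},$ and to the function $w$ on the hyperbolic plane.

For a limit measure $m,$ let $\mathfrak m$ be the image of its restriction to $\{\|\xi\|<1\}$ under $\xi\mapsto(\xi^+,\xi^-).$ If $\sqrt\e\,g\to\xi\in\X_0,$ then $g^{\pm1}o\to\xi^\pm.$ So $\mathfrak m$ is a probability measure on $\Lambda(G)\times\Lambda(G).$

\begin{lemma}\label{marginal}
If $W\ge0$ and $\int W(y)\,d\mathfrak m(x,y)<\infty,$ then
$$\nu(E)=\int\chi_E(x)W(y)\,d\mathfrak m(x,y)$$
is a geometric measure. Both marginals of $\mathfrak m$ are geometric. If $\nu_0$ is the only geometric probability measure on $\Lambda(G),$ then $\mathfrak m=\nu_0\otimes\nu_0.$
\end{lemma}
\begin{proof}
The measure $m$ is invariant under $\xi\mapsto g\xi$ for $g\in G.$ We have $(g\xi)^+=g\xi^+,$ $(g\xi)^-=\xi^-$ and $\|g\xi\|^2=\|\xi\|^2/|g'(\xi^+)|.$ By \eqref{homog},
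$$\nu(gE)=\int_{\|\xi\|^2<|g'(\xi^+)|}\chi_E(\xi^+)W(\xi^-)\,dm=\int_E|g'|^2d\nu.$$
The adjugate $\xi\mapsto{\rm adj}(\xi)$ is linear and sends $g$ to $g^{-1}.$ It preserves $m$ and the norm, and it interchanges $\xi^+$ and $\xi^-.$ So $\mathfrak m$ is symmetric. The remaining assertions follow by taking for $W$ the indicator of a Borel set.
\end{proof}

\section{Counting pairs of points on the circle}\label{pairs}

In this section we find the asymptotics of $n_{\T_2u},$ which is the main term in Theorem \ref{main} \eqref{ma}. The answer resembles Nguyen's formula for the Dirichlet integral in Euclidean space (\cite{Ng}).

For a function $\phi$ on $\D,$ let $(X\phi)(x,y)$ be its integral along the geodesic from $x$ to $y.$ Let $w^*(x,y)$ be the supremum of $w$ on this geodesic. By \eqref{theta}, the image of the geodesic under $\Theta$ has Euclidean length at most $C\,Xw.$ In particular,
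\begin{equation}\label{length}
|u(x)-u(y)|\le C|Z(x)-Z(y)|\le C(Xw)(x,y).
\end{equation}

\begin{lemma}\label{xray}
For all $a>0,$
$$L\{w^*>\e\}\le CN(\e),\qquad L\{w^*\le\e,\ Xw>a\}\le Ca^{-4}\e^4N(\e).$$
In particular, $L\{Xw>\e\}\le CN(\e).$
\end{lemma}
\begin{proof}
The geodesics meeting $\gamma\F$ have finite measure, independent of $\gamma.$ This gives the first estimate. For $\phi\ge0,$ we have
$$\int(X\phi)^4dL=24\int_{0<\tau_1<\tau_2<r}\int\phi(v_0)\phi(v_{\tau_1})\phi(v_{\tau_2})\phi(v_r)\,dv\,d\tau_1d\tau_2dr.$$
By the H\"older inequality and \eqref{decay}, this is at most
$$C\|\phi\|_4^2\int_0^\infty r^2\Big(\int\phi(v_0)^2\phi(v_r)^2dv\Big)^{1/2}dr\le C\|\phi\|_4^4.$$
Take $\phi=w^{\le\e}$ and use \eqref{karamata}.
\end{proof}

The image of $L$ under $Z\times Z$ is a measure on the oriented geodesics of $\B.$ Let $\ell$ be its product with arc length, a $G$-invariant measure on $T^1\B.$ Let $\mathcal F\subset T^1\B$ be a Borel fundamental domain for $G,$ lying over a Dirichlet domain. The number $\ell(\mathcal F)$ is the length in $\B/G$ of the Liouville current, in the spirit of \cite{Bon}.

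\begin{lemma}\label{lyapunov}
We have $\ell(\mathcal F)=4\pi^2(\gen-1)\beta,$ and $\beta>0.$
\end{lemma}
\begin{proof}
Take a generic $v\in T^1\D,$ with endpoints $x,y.$ Parametrise the geodesic from $Z(x)$ to $Z(y)$ by arc length. Let $b(\tau)$ be the parameter of its point nearest to $\Theta(v_\tau).$ The function $b$ is Lipschitz, uniformly in $v,$ and $b(\tau)\to\pm\infty$ as $\tau\to\pm\infty.$ So $b^*(\tau)=\sup_{\tau'\le\tau}b(\tau')$ is a monotone Lipschitz map of $\mathbb R$ onto itself.

Let $p(v)\in T^1\B$ be the tangent vector at parameter $b^*(0),$ and let $\varrho(v)=(b^*)'(0).$ Both are defined almost everywhere. The map $p$ is equivariant, and $\varrho$ is bounded and $\Gamma$-invariant. A change of variable on each geodesic shows that $p$ sends $\varrho\,dv$ to $\ell.$ Since $p^{-1}(\mathcal F)$ is a fundamental domain for $\Gamma,$ we get $\ell(\mathcal F)=\int_{T^1S}\varrho\,dv.$

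By the ergodic theorem, $b^*(\tau)/\tau$ tends to the mean of $\varrho.$ By Poincar\'e recurrence, the distance from $\Theta(v_\tau)$ to the point with parameter $b^*(\tau)$ is bounded along a sequence $\tau\to\infty.$ As $d(o,\Theta(v_\tau))=\log\|\rho(\gamma_\tau)\|^2+O(1),$ the mean of $\varrho$ is $\beta.$ Now use \eqref{mass}. Finally, $\beta>0$ because $\ell\ne0.$
\end{proof}

\begin{lemma}\label{pairlimit}
For every limit measure $m$ there is a non-zero geometric measure $\nu_m$ on $\Lambda(G),$ determined by $\mathfrak m,$ with the following property. If $m_\e\to m$ along a sequence, then along this sequence
\begin{equation}\label{pairformula}
\frac{n_{\T_2u}(t\e)}{N(\e)}\to t^{-2}\int|\nabla f|^2d\nu_m
\end{equation}
for all $t>0$ and all $f\in C^1(S^2).$ The masses of the measures $\nu_m$ are bounded away from $0$ and $\infty.$ If $\Lambda(G)=S^2,$ then $\nu_m=16(\gen-1)\beta\,\varsigma.$
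\end{lemma}
\begin{proof}
{\bf Step 1:} We express $n_{\T_2u}$ as a sum over $G.$

An element $h\in\G$ represents the unit vector at $ho$ tangent to the geodesic from $h(0)$ to $h(\infty).$ For a matrix $\xi$ with non-zero columns $\xi_1,\xi_2,$ let $[\xi_1],[\xi_2]\in S^2$ be the lines they span, and put
$$r(\xi)=\log\frac{\|\xi_2\|}{\|\xi_1\|},\qquad Q(\xi)=\frac{|f([\xi_1])-f([\xi_2])|}{\det\xi}\quad(\det\xi>0).$$
The function $r(h)$ changes at unit speed along each geodesic. It vanishes at the point nearest to $o,$ since $2\cosh d(o,ho)$ is the sum of the squared norms of the columns of $h.$ Fix $0\le\theta\in C_c(-1,1)$ with integral $1.$ Let $\Phi=\theta(r)\chi_{\{Q>t\}},$ with $\Phi=0$ if a column vanishes. Then
\begin{equation}\label{pairsum}
\pi^2n_{\T_2u}(t\e)=\int_{T^1\B}\Phi(\sqrt\e\,h)\,d\ell(h)=N(\e)\int_{\mathcal F}\int\Phi(\xi h)\,dm_\e(\xi)\,d\ell(h).
\end{equation}

{\bf Step 2:} We find the limit of the inner integral.

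In the affine coordinate, $[\xi_1]-[\xi_2]=\det\xi/(\xi_{21}\xi_{22}).$ Rotating the sphere if necessary, we see that $Q$ extends continuously to the matrices of rank one with non-zero columns. On these,
$$Q(\xi)=\frac{2|df_{\xi^+}(e_\xi)|}{\|\xi_1\|\|\xi_2\|}=\frac{4\cosh r(\xi)}{\|\xi\|^2}\,|df_{\xi^+}(e_\xi)|,\qquad r(\xi)=\log|\xi^-|.$$
Here $e_\xi$ is a unit tangent vector, which turns through the angle $-2\vartheta$ when $\xi$ is multiplied by $e^{i\vartheta}.$ In the last formula, $\xi^-$ is read as a complex number.

The function $\Phi$ vanishes for large $\|\xi\|,$ because $Q\le C/(\|\xi_1\|\|\xi_2\|).$ The set $\{\xi:Q(\xi h)=t\}$ is $m$-null by \eqref{homog}. By Lemma \ref{dilation}, the inner integral in \eqref{pairsum} tends to $\int\Phi(\xi h)dm(\xi).$ It is uniformly bounded for $h$ in a compact set.

For $\xi\in\X_0$ we have $(\xi h)^+=\xi^+$ and $(\xi h)^-=h^{-1}\xi^-.$ Passing to adjugates, we also have $\|\xi h\|^{-2}=\|\xi\|^{-2}|(h^{-1})'(\xi^-)|.$ The mean of $|df(e)|^2$ over unit vectors $e$ is $\frac12|\nabla f|^2.$ Integrating over the orbits of $\C^*$ by means of \eqref{homog}, we obtain
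$$\int\Phi(\xi h)\,dm(\xi)=t^{-2}\int|\nabla f(x)|^2W_h(y)\,d\mathfrak m(x,y),$$
where
$$W_h(y)=8\,\theta(r)\cosh^2r\ |(h^{-1})'(y)|^2,\qquad r=\log|h^{-1}y|.$$

{\bf Step 3:} We show that distant parts of $\mathcal F$ contribute little to \eqref{pairsum}.

Fix a large $D.$ Among the pairs $(x,y)$ with $|u(x)-u(y)|>t\e,$ call a pair good if $Xw\le D\e$ and $w^*>\e/D.$ By \eqref{length} and Lemma \ref{xray}, the other pairs have $L$-measure at most
$$CN(D\e)+CD^{-4}N(\e/D)\le CD^{-2}N(\e).$$
Here $C$ depends on $t$ but not on $D.$ Since $\theta$ has integral $1,$ this also bounds their contribution to \eqref{pairsum}.

Let $(x,y)$ be good, so that $c\e\le|Z(x)-Z(y)|\le CD\e.$ Let $q$ be the base point of a vector on the geodesic from $Z(x)$ to $Z(y)$ at which $\theta(r)\ne0.$ Then $1-|q|\ge c\e$ and $|q-Z(x)|\le CD\e.$ By \eqref{theta}, the geodesic from $x$ to $y$ contains a point $z$ with $1-|\Theta(z)|\ge c\e/D,$ and $|\Theta(z)-Z(x)|\le CD\e.$ Hence
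$$\sinh\frac{d(q,\Theta(z))}2=\frac{|q-\Theta(z)|}{(1-|q|^2)^{1/2}(1-|\Theta(z)|^2)^{1/2}}\le CD^{3/2}.$$
Since $\Theta(\D)/G$ is compact, good pairs contribute only to a bounded part of $\mathcal F,$ which depends on $D$ but not on $\e.$

On this part we apply dominated convergence, which is allowed because $\ell(\mathcal F)<\infty.$ We then let $D\to\infty.$ This proves \eqref{pairformula} with
$$\nu_m(E)=\int\chi_E(x)W(y)\,d\mathfrak m(x,y),\qquad W=\frac1{\pi^2}\int_{\mathcal F}W_h\,d\ell(h).$$

{\bf Step 4:} We establish the properties of $\nu_m.$

The coordinate functions $f_1,f_2,f_3$ on $S^2$ satisfy $\sum|\nabla f_i|^2=2.$ So the numbers $2\nu_m(S^2)$ are exactly the limit points, as $\e\to0,$ of $\sum_in_{\T_2(f_i\circ Z)}(\e)/N(\e).$ This function is bounded by \eqref{length} and Lemma \ref{xray}, so its limit points form a compact set. In particular $\nu_m$ is finite, and it is geometric by Lemma \ref{marginal}.

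Every geodesic contains an open set of vectors $h$ such that $W_h(y)>0$ for some $y\in\Lambda(G).$ This condition on $h$ is $G$-invariant, so it holds on a subset of $\mathcal F$ of positive $\ell$-measure. The function $W_h$ is continuous and the second marginal of $\mathfrak m$ has support $\Lambda(G).$ Thus $\nu_m\ne0.$ By compactness, the masses are bounded below.

If $\Lambda(G)=S^2,$ then $\mathfrak m=\varsigma\otimes\varsigma$ by Lemma \ref{marginal}. Under $\varsigma,$ the variable $\log|y|$ has density $1/(2\cosh^2r).$ Substituting $y$ for $h^{-1}y,$ we get $\int W_h\,d\varsigma=4$ for every $h.$ Hence $\nu_m=4\pi^{-2}\ell(\mathcal F)\varsigma,$ and Lemma \ref{lyapunov} applies.
\end{proof}

\section{Proof of the key ``homogeneity'' property}\label{key}

\begin{definition}
A compact operator or bounded function $T$ is called homogeneous if $n_T(\e)=O(N(\e))$ and
$$n_T(t\e)=t^{-2}n_T(\e)+o(N(\e))\quad\text{for every }t>0.$$
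\end{definition}

By Lemma \ref{pairlimit}, the function $\T_2u$ is homogeneous. In this section we prove the same for $[F,u].$

\subsection{A factorisation of the quantized differential}
Consider the Hankel form
$$\mathsf h_u(\phi,\psi)=\frac1{2\pi i}\int_{\partial\D}u\phi\psi\,dz$$
on the Hardy space $H^2,$ identified with the operator that it defines. We have $[F,u]=2(Pu(1-P)-(1-P)uP).$ So the non-zero singular values of $[F,u]$ are those of $2\mathsf h_u$ together with those of $2\mathsf h_{\bar u}.$

Extend $f$ to a $C^1$-function on the closed ball. Apply the Stokes formula on smaller disks and use \eqref{integrable}. For polynomials $\phi,\psi$ we obtain
\begin{equation}\label{stokes}
\mathsf h_u(\phi,\psi)=\frac1\pi\int_\D\bar\partial(f\circ\Theta)\,\phi\psi\,dA.
\end{equation}

Lift $\Gamma$ to ${\rm SU}(1,1),$ that is, choose a spin structure on $S.$ The operators $V_\gamma\phi=(\gamma')^{1/2}\phi\circ\gamma$ are unitary on $H^2,$ and $V_{\gamma s}=V_sV_\gamma.$ Let $\K=L_2(\F,dA/\pi)$ and let $\iota:H^2\to\K$ be the restriction. For a sequence $b\ge0$ on $\Gamma,$ define
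$$B_b:H^2\to l_2(\Gamma;\K),\qquad(B_b\phi)_\gamma=b_\gamma^{1/2}\iota V_\gamma\phi.$$
We have $\|B_b\phi\|^2=\int_\D|\phi|^2d\kappa$ for a measure $\kappa$ with $\kappa(\gamma\F)\le Cb_\gamma e^{-|\gamma|}.$ By Luecking's theorem (\cite{Lu}), the operator on $H^2$ with this quadratic form has Schatten $q$-norm comparable to the $l_q$-norm of $\{\kappa(Q)/{\rm diam}\,Q\},$ where $Q$ runs over the Whitney squares of $\D.$ Therefore
\begin{equation}\label{luecking}
\|B_b\|_{2q}^2\le C_q\|b\|_q,\quad1\le q<\infty.
\end{equation}

Write $B=B_w.$ Let $\sigma$ be the block diagonal operator on $l_2(\Gamma;\K)$ whose block at $\gamma$ is multiplication by
$$\sigma_\gamma=w_\gamma^{-1}\,\bar\partial(f\circ\rho(\gamma)\circ\Theta)|_\F.$$
It is bounded by \eqref{theta}. Changing variables on each $\gamma\F$ in \eqref{stokes}, we get
\begin{equation}\label{factor}
\mathsf h_u(\phi,\psi)=\langle\sigma B\phi,\overline{B\psi}\rangle.
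\end{equation}
Let $A=BB^*,$ and let $\bar A$ be its complex conjugate. By the polar decomposition of $B,$
\begin{equation}\label{same}
\mathsf h_u\ \text{ and }\ \bar A^{1/2}\sigma A^{1/2}\ \text{ have the same non-zero singular values.}
\end{equation}
The blocks of $A$ are
\begin{equation}\label{blocks}
A(\gamma,\gamma s)=(w_\gamma w_{\gamma s})^{1/2}K_s,\qquad K_s=\iota V_s^*\iota^*,\qquad\|K_s\|_2\le Ce^{-|s|/2}.
\end{equation}
The last estimate holds because $K_s^*$ has the kernel $s'(z)^{1/2}(1-s(z)\bar\zeta)^{-1}$ on $\F\times\F.$

\begin{lemma}\label{split}
There are decompositions $u=u^\e+u_\e$ into bounded functions such that
$$\|\T_ju^\e\|_{3/2}\le C\e N(\e)^{2/3},\qquad\|\T_ju_\e\|_4\le C\e N(\e)^{1/4},\quad j=1,2,3.$$
In particular, $n_{\T_ju}=O(N).$
\end{lemma}
\begin{proof}
Restrict the integral in \eqref{stokes} to the relatively compact set $\{w>\e\},$ both for $f$ and for $\bar f.$ The resulting forms depend only on $\phi\psi,$ and their coefficients decay geometrically. So they are $\mathsf h_{u^\e}$ and $\mathsf h_{\overline{u^\e}}$ for a smooth function $u^\e.$ Put $u_\e=u-u^\e.$ Formula \eqref{factor} holds for $u^\e$ and $u_\e$ with $B_b$ in place of $B,$ where $b=w^{>\e}$ and $b=w^{\le\e}$ respectively. The same is true for the conjugate functions. The estimates follow from \eqref{luecking}, \eqref{karamata} and \eqref{peller}, and the last assertion from \eqref{fan}.
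\end{proof}

\begin{lemma}\label{symbol}
There is a continuous map $\Sigma:\X\to C(\overline\F),$ invariant under positive dilations, such that $\sigma_\gamma=\Sigma(\rho(\gamma)).$
\end{lemma}
\begin{proof}
Write $\xi=\|\xi\|k_1\diag(1,a)k_2$ with $0\le a\le1.$ For $a>0$ this matrix is a multiple of an element $g\in\G$ with $\|g\|^{-2}=a,$ and we set $\Sigma(\xi)=a^{-1}\bar\partial(f\circ g\circ\Theta).$ In a suitable half-space model, $\diag(1,a)$ acts as the dilation by $a.$ So the map
$$(a,y)\mapsto\diag(1,a)y\in\overline\B$$
extends smoothly to $[0,1]\times\B$ and is constant for $a=0.$ Its differential in $y,$ divided by $a,$ is therefore continuous up to $a=0.$ By the chain rule, $\Sigma$ extends to a continuous function of $(k_1,a,k_2)\in K\times[0,1]\times K.$

When $a=0,$ the only ambiguity in the decomposition of $\xi$ is $(k_1,k_2)\mapsto(k_1k,k^{-1}k_2)$ with $k$ diagonal. By continuity, it does not change $\Sigma.$ So $\Sigma$ descends to a continuous function on $\X.$
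\end{proof}

\subsection{Local families}
We consider families $(T_\e)_{\e>0}$ of compact operators. The mode of approximation below is modelled on the theory of locally Toeplitz sequences (\cite{Tilli}).

\begin{definition}
A family $(Y_\e)$ on $l_2(\Gamma;\K)$ is called local if its blocks are
$$Y_\e(\gamma,\gamma s)=\Phi_s(\sqrt\e\,\rho(\gamma)),\qquad\Phi_s\in C_c(\X,\mathcal L(\K_0)),$$
where $\K_0\subset\K$ is finite dimensional and only finitely many $\Phi_s$ are non-zero. Two families are $\eta$-close if $n_{T_\e-T'_\e}(\eta)\le\eta N(\e)$ for small $\e.$ A family is almost local if, for every $\eta>0,$ it is $\eta$-close to a local family.
\end{definition}

\begin{lemma}\label{algebra}
\begin{enumerate}[{\rm (i)}]
\item Almost local families form a $*$-algebra, which is stable under complex conjugation.
\item If $(T_\e)$ is almost local, then so is $(\sigma T_\e).$ If also $T_\e\ge0,$ then so is $(T_\e^{1/2}).$
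\item If $(T/\e)$ is almost local for a fixed operator $T,$ then $T$ is homogeneous.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Local families are uniformly bounded and have rank $O(N(\e)).$ They form a $*$-algebra stable under conjugation. Indeed, the product and the adjoint correspond to the functions
$$\sum_{s_1s_2=s}\Phi_{s_1}(\xi)\Phi'_{s_2}(\xi\rho(s_1))\qquad\text{and}\qquad\Phi_{s^{-1}}(\xi\rho(s))^*.$$
By \eqref{fan}, every almost local family satisfies
\begin{equation}\label{bounded}
\lim_{a\to\infty}\limsup_{\e\to0}n_{T_\e}(a)/N(\e)=0.
\end{equation}
Only products need an argument. Write $TT'-YY'=(T-Y)T'+Y(T'-Y').$ Given $\eta,$ choose $a\ge1$ with $n_{T'_\e}(a)\le\eta N(\e).$ Choose a local $Y$ which is $\eta/a$-close to $T.$ Then choose a local $Y'$ which is $\eta/(1+\sup\|Y_\e\|)$-close to $T'.$ By \eqref{fan}, $TT'$ is $3\eta$-close to $YY'.$

(ii) If $Y$ is local, then $\sigma Y$ corresponds to the functions $\Sigma\Phi_s.$ The vectors $\Sigma(\xi)\Phi_s(\xi)e,$ with $e$ in the unit ball of $\K_0,$ form a compact subset of $\K.$ Projecting on large finite dimensional subspaces, we see that $\sigma Y$ is a uniform limit of local families. Since $\sigma$ is bounded, the first claim follows.

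For the second, choose $a$ with $n_{T_\e}(a)\le\eta N(\e).$ Choose a polynomial $p$ with $p(0)=0$ and $|p(x)-\sqrt x|\le\eta$ on $[0,a].$ Then $T^{1/2}$ is $\eta$-close to $p(T),$ which is almost local by (i).

(iii) If $Y$ is local, then $\Tr Y_\e=\sum_g\Tr\Phi_1(\sqrt\e\,g).$ By Lemma \ref{dilation},
$$\Tr Y_{t\e}=t^{-2}\Tr Y_\e+o(N(\e)).$$
Apply this to polynomials in $Y^*Y$ without constant term. By the bounds on norm and rank and the Weierstrass theorem, the same relation holds for $\Tr\psi(|Y_\e|)$ whenever $\psi$ is continuous and $\psi(0)=0.$

Let $Y$ be $\eta$-close to $(T/\e),$ where $\eta<\frac14.$ The rank bound gives $n_T=O(N).$ Take $\psi$ between the indicators of $(1-\eta,\infty)$ and $(1-2\eta,\infty).$ By \eqref{fan},
$$n_T(t\e)\le\Tr\psi(|Y_{t\e}|)+\eta N(t\e),\qquad\Tr\psi(|Y_\e|)\le n_T((1-3\eta)\e)+\eta N(\e).$$
Hence $n_T(t\e)\le t^{-2}\big(n_T((1-3\eta)\e)+3\eta N(\e)\big)$ for small $\e.$ Replace $(t,\e)$ by $((1-3\eta)t,\e/(1-3\eta))$ and let $\eta\to0.$ We get $n_T(t\e)\le t^{-2}n_T(\e)+o(N(\e)).$ Replacing $(t,\e)$ by $(1/t,t\e)$ gives the opposite inequality.
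\end{proof}

\begin{lemma}\label{keylemma}
The operator $[F,u]$ is homogeneous.
\end{lemma}
\begin{proof}
It suffices to prove that $(A/\e)$ is almost local. Indeed, Lemma \ref{algebra} and \eqref{same} then show that $\mathsf h_u$ is homogeneous, and the same argument applies to $\mathsf h_{\bar u}.$

{\bf Step 1:} We discard the $\gamma$ for which $w_\gamma/\e$ is very large or very small.

Let $B_\e=\e^{-1/2}B$ and $D\ge1.$ Let $\Pi^+$ and $\Pi^-$ be the projections on the indices with $w_\gamma>D\e$ and with $w_\gamma\le\e/D,$ respectively. By \eqref{luecking} and \eqref{karamata},
$$\|\Pi^+B_\e\|_2^2\le CD^{-1}N(\e),\qquad\|\Pi^-B_\e\|_8^8\le CD^{-2}N(\e).$$
Taking $D=1,$ we see that $(B_\e)$ satisfies \eqref{bounded}. For general $D,$ choose $\zeta\in C_c(0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/D,D].$ Let $\zeta_\e=\diag(\zeta(w_\gamma/\e)).$ Then, for all $a>0,$
$$n_{(1-\zeta_\e)B_\e}(2a)\le C(a^{-2}D^{-1}+a^{-8}D^{-2})N(\e).$$
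We have
$$\e^{-1}(A-\zeta_\e A\zeta_\e)=(1-\zeta_\e)B_\e\cdot B_\e^*+\zeta_\e B_\e\cdot((1-\zeta_\e)B_\e)^*.$$
Given $\eta,$ it follows from \eqref{fan} that $(A/\e)$ is $\eta$-close to $(\zeta_\e A\zeta_\e/\e)$ for large $D.$

{\bf Step 2:} We fix $D$ and discard the blocks far from the diagonal.

By \eqref{blocks}, the blocks of $\zeta_\e A\zeta_\e/\e$ are $(b_\gamma b_{\gamma s})^{1/2}K_s,$ where $b_\gamma=\zeta(w_\gamma/\e)^2w_\gamma/\e.$ Note that $\|b\|_2^2\le CN(\e).$ Regard $b$ as a function on $\D,$ constant on each $\gamma\F.$ Passing to polar coordinates and using \eqref{decay}, we get
$$\sum_{|s|>R}\sum_\gamma b_\gamma b_{\gamma s}\|K_s\|_2^2\le C\int_{R-C}^\infty\int b(v_0)b(v_r)\,dv\,dr\le C(1+R)e^{-R/2}N(\e).$$
For $|s|\le R,$ replace $K_s$ by an operator $K_s'$ of finite rank. The square of the Hilbert--Schmidt norm of this change is at most $\|b\|_2^2\sum_{|s|\le R}\|K_s-K_s'\|_2^2.$ By \eqref{fan}, for suitable $R$ and $K'_s$ the resulting family is $\eta$-close to $(\zeta_\e A\zeta_\e/\e).$

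This family is local. Indeed, for $\xi=\sqrt\e\,\rho(\gamma)$ we have $w_\gamma/\e=\|\xi\|^{-2}$ and $w_{\gamma s}/\e=\|\xi\rho(s)\|^{-2}.$
\end{proof}

\section{Proof of Theorem \ref{main} \eqref{ma}}\label{proofa}

The next lemma determines the constant in the Weyl law. Its first step is the commutator argument of real interpolation due to Jawerth, Rochberg and Weiss (\cite{JRW}).

\begin{lemma}\label{comparison}
If $\T_iu$ and $\T_ju$ are both homogeneous, then
$$n_{\T_iu}(\e)=n_{\T_ju}(\e)+o(N(\e)).$$
\end{lemma}
\begin{proof}
Let $T=\T_ju.$ With the notation of Lemma \ref{split}, put
$$R_\e=\T_ju^\e-T^{>\e}=T^{\le\e}-\T_ju_\e.$$
By Lemma \ref{split} and \eqref{karamata}, the first expression gives $\|R_\e\|_{3/2}\le C\e N(\e)^{2/3}.$ The second gives $\|R_\e\|_4\le C\e N(\e)^{1/4}.$ By the H\"older inequality, $\|R_\e\|_2\le C\e N(\e)^{1/2}.$

For fixed $D>1$ we have $D\e N(D\e)^{1/2}\sim\e N(\e)^{1/2}.$ Therefore
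\begin{equation}\label{window}
\limsup_{\e\to0}\frac{\|\T_j(u^\e-u^{D\e})-(T^{>\e}-T^{>D\e})\|_2}{\e N(\e)^{1/2}}\le C,
\end{equation}
with $C$ independent of $D.$

Take any sequence $\e\to0$ along which $n_{\T_iu}(\e)/N(\e)$ and $n_{\T_ju}(\e)/N(\e)$ converge, to $c_i$ and $c_j$ say. By homogeneity, $n_T(t\e)/N(\e)\to c_jt^{-2}$ for all $t.$ Hence
$$\frac{\|T^{>\e}-T^{>D\e}\|_2^2}{\e^2N(\e)}\to\int_1^Dt^2\cdot2c_jt^{-3}dt=2c_j\log D.$$
The same statements hold for $i.$ By \eqref{isometry}, $\T_i(u^\e-u^{D\e})$ and $\T_j(u^\e-u^{D\e})$ have the same norm. So \eqref{window} gives
$$|\sqrt{2c_i\log D}-\sqrt{2c_j\log D}|\le2C.$$
Letting $D\to\infty,$ we obtain $c_i=c_j.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{ma}]
The inclusion $|[F,u]|^2\in\mathcal L_G$ follows from Lemma \ref{split}. By Lemmas \ref{keylemma} and \ref{pairlimit}, both $\T_1u$ and $\T_2u$ are homogeneous. The Weyl law is then Lemma \ref{comparison}. By Lemma \ref{pairlimit}, every limit point of $n_{[F,u]}(\e)/N(\e)$ has the form $\int|\nabla f|^2d\nu_m.$ This is positive unless $\nabla f=0$ on the support of $\nu_m,$ which is $\Lambda(G).$
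\end{proof}

Since $N(\e)=o(\e^{-2}),$ we have $\mu(k,[F,u])^2=o(1/k).$ This is why all Dixmier traces on $\mathcal L_{1,\infty}$ vanish on $|[F,u]|^2.$

\section{Proof of Theorem \ref{main} \eqref{mb} and \eqref{mc}}

Set $q_k(f)=\mu(k,[F,f\circ Z])^2/w_k^2.$ This is a bounded sequence.

\begin{lemma}\label{inverse}
If $m_{w_k}\to m$ along a sequence of integers $k\to\infty,$ then $q_k(f)\to\int|\nabla f|^2d\nu_m$ along this sequence, for every $f\in C^1(S^2).$
\end{lemma}
\begin{proof}
Denote the integral by $a.$ Recall that $N(w_k)\sim k.$ By part \eqref{ma} and Lemma \ref{pairlimit}, $n_{[F,u]}(tw_k)/k\to at^{-2}.$ So eventually $\mu(k,[F,u])\le tw_k$ if $t^2>a,$ and $\mu(k,[F,u])>tw_k$ if $t^2<a.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{mb}]
The functional $\vartheta(b)=\varphi(\diag(w_k^2b_k))$ is a state on $l_\infty.$ It vanishes on finitely supported sequences, and hence on $c_0.$ We have $\varphi(|[F,f\circ Z]|^2)=\vartheta(q(f)).$

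Let $\mathcal M$ be the weak$^*$ closed convex hull of the measures $\nu_m.$ By Lemma \ref{pairlimit}, it is compact and consists of non-zero geometric measures on $\Lambda(G).$ Fix $f_1,\dots,f_n\in C^1(S^2).$ By Lemma \ref{inverse}, all limit points of the sequence $(q_k(f_1),\dots,q_k(f_n))$ lie in the compact convex set
$$\Big\{\Big(\int|\nabla f_1|^2d\nu,\dots,\int|\nabla f_n|^2d\nu\Big):\ \nu\in\mathcal M\Big\}.$$
So the value of $\vartheta$ on this sequence lies there too. By compactness of $\mathcal M,$ there is a single $\nu_\varphi\in\mathcal M$ such that
\begin{equation}\label{energy}
\varphi(|[F,f\circ Z]|^2)=\int|\nabla f|^2d\nu_\varphi\quad\text{for all }f\in C^1(S^2).
\end{equation}

It remains to insert $f_0.$ For $a,b,c\in C^1(S^2),$ write
$$\mathbf da=i[F,a\circ Z],\qquad\tau(a,b,c)=\varphi((a\circ Z)\,\mathbf db\,\mathbf dc),\qquad\mathcal E(b,c)=\tau(1,b,c).$$
The bilinear form $\mathcal E$ is symmetric by \eqref{cyclic}, and $\mathbf da$ is self-adjoint for real $a.$ Polarising \eqref{energy}, we get $\mathcal E(b,c)=\int\nabla b\cdot\nabla c\,d\nu_\varphi.$ By the Leibniz rule and \eqref{cyclic},
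$$\mathcal E(ab,c)=\tau(a,b,c)+\tau(b,c,a).$$
Combining this identity with its cyclic permutations, we find
$$2\tau(a,b,c)=\mathcal E(ab,c)-\mathcal E(bc,a)+\mathcal E(ca,b)=2\int a\,\nabla b\cdot\nabla c\,d\nu_\varphi.$$
Taking $(a,b,c)=(f_0,\bar f,f)$ proves the assertion for $f_0\in C^1(S^2).$ By positivity of $\varphi$ and \eqref{cyclic}, both sides are positive functionals of $f_0\in C(S^2).$ So they agree for all continuous $f_0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{mc}]
Suppose first only that the geometric probability measure on $\Lambda(G)$ is unique. By Lemmas \ref{marginal} and \ref{pairlimit}, all the measures $\nu_m$ are equal to one measure $\nu.$ Then $\nu_\varphi=\nu$ for every $\varphi,$ and $q_k(f)\to\int|\nabla f|^2d\nu$ by Lemma \ref{inverse}. If $\Lambda(G)=S^2,$ uniqueness holds by (K2), and Lemma \ref{pairlimit} gives
\[d\nu=16(\gen-1)\beta\,d\varsigma=\tfrac4\pi(\gen-1)\beta\,dA.\qedhere\]
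\end{proof}

\begin{proof}[Proof of Corollary \ref{fibred}]
The manifold $\B/G$ is the infinite cyclic cover of $M$ defined by $\alpha.$ The group $G$ is degenerate and $\Lambda(G)=S^2.$ Let $p_t$ be the heat kernel of $\B/G$ at $(o,o).$ The long time asymptotics on abelian covers (\cite{KS}) read, in this case,
$$p_t\sim\frac1{\sqrt{4\pi t\,{\rm vol}(M)}\ \|\alpha\|_{L_2(M)}},\quad t\to\infty.$$
By Theorem 1.1 in \cite{Bou}, a polynomial lower bound for $p_t$ implies that $N(e^{-R})$ is asymptotic to $p_{R/2}$ times the volume of a hyperbolic ball of radius $R.$ This volume is asymptotic to $\frac\pi2e^{2R}.$ Thus
$$N(\e)\sim\frac{\pi\,\e^{-2}}{2\sqrt{2\pi\,{\rm vol}(M)\log(1/\e)}\ \|\alpha\|_{L_2(M)}}.$$
Since $N(w_k)\sim k$ and $\log(1/w_k)\sim\frac12\log k,$ we obtain
$$k\sqrt{\log k}\ w_k^2\to\frac{\sqrt\pi}{2\sqrt{{\rm vol}(M)}\ \|\alpha\|_{L_2(M)}}.$$
It remains to multiply this by the limit in Theorem \ref{main} \eqref{mc}.
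\end{proof}

\section{Proof of Theorem \ref{main} \eqref{md}}

Assume the hypotheses of \eqref{md}, and denote the right hand side of the asymptotic formula there by $I(\e).$

\begin{lemma}\label{whitney}
We have $I(\e)=O(N(\e)),$ and $I(t\e)=t^{-2}I(\e)+o(N(\e))$ for every $t>0.$
\end{lemma}
\begin{proof}
Let $E$ be a fundamental domain for $G$ in $\Omega$ with compact closure in $\Omega\setminus\{\infty\}.$ For $\xi\in\X,$ put $l_\xi(z)=|\xi_{21}z+\xi_{22}|.$ If $\xi\in\X_0$ and $\xi^\pm\in\Lambda(G),$ then the second row of $\xi$ is non-zero, because $\xi^+\ne\infty.$ So $l_\xi$ vanishes only at $\xi^-.$ By compactness, these matrices have an open conic neighbourhood $\mathcal U\subset\X$ on which
$$l_\xi(z)\asymp\|\xi\|\quad(z\in E),\qquad\max_{y\in\Lambda(G)}l_\xi(y)\asymp\|\xi\|.$$
The cone $\mathcal U$ contains the support of every limit measure, and all but finitely many $g\in G.$

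For $z\in E$ and $\xi=\sqrt\e\,g\in\mathcal U,$ we have
$$\frac{\delta(gz)}\e=Q_z(\xi):=\Big(l_\xi(z)\max_{y\in\Lambda(G)}\frac{l_\xi(y)}{|z-y|}\Big)^{-1},\qquad\frac1\e\Big|\frac{dg}{dz}(z)\Big|=l_\xi(z)^{-2}.$$
Both right hand sides are continuous on $\mathcal U,$ positively homogeneous of degree $-2$ and comparable to $\|\xi\|^{-2}.$ Summing over the sets $gE,$ we get
$$\frac{I(t\e)}{N(\e)}=\frac4\pi\int_E\int_{\{\xi\in\mathcal U:\ Q_z(\xi)>t\}}\frac{dm_\e(\xi)}{l_\xi(z)^4Q_z(\xi)^2}\,dA(z)+o(1).$$
The integrand is bounded and homogeneous of degree $0.$ If $m_\e\to m,$ then Lemma \ref{dilation} and dominated convergence allow us to pass to the limit. By \eqref{homog}, the limit is a constant multiple of $t^{-2}.$ Since every sequence $\e\to0$ has such a subsequence, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \eqref{md}]
The points $g^-$ accumulate only on $\Lambda(G).$ By \eqref{derivative}, the distance from $gz$ to $go$ in the closed ball tends to $0$ as $g\to\infty,$ uniformly for $z$ in compact subsets of $\Omega.$ So the conformal mapping and $\Theta$ have the same boundary values. We denote the conformal mapping by $Z$ as well. Choose $f\in C^1(S^2)$ with $f(z)=z$ near $\Lambda(G),$ so that $u=Z.$

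In Subsection \ref{three}, take $\omega=(\delta\circ Z)/|Z'|$ on a thin annulus adjacent to $\partial\D,$ and $\omega=1$ elsewhere. The Koebe distortion theorem gives $\omega\asymp1-|z|.$ On the annulus, $Z$ carries the measure $\frac4\pi\omega^{-2}dA$ to $\frac4\pi\delta^{-2}dA.$ So the distribution function of $\delta\circ Z$ on the annulus is $I(\e)+O(1).$

The function $Z$ has at most one pole in $\D.$ Hence it differs from $\tilde u$ by a function which is smooth up to the circle on the annulus, and there
$$|\T_3u|=\delta\circ Z+O(1-|z|).$$
The distribution function of the error term is $O(1/\e)=o(N(\e)).$ The rest of the disk has finite measure. By \eqref{fan}, for every $0<\eta<1,$
$$I((1+\eta)\e)-o(N(\e))\le n_{\T_3u}(\e)\le I((1-\eta)\e)+o(N(\e)).$$
By Lemma \ref{whitney}, $n_{\T_3u}=I+o(N),$ and $\T_3u$ is homogeneous. Lemmas \ref{keylemma} and \ref{comparison} now give $n_{[F,Z]}=I+o(N).$ Since $n_{[F,Z]}\asymp N$ by part \eqref{ma}, we conclude that $n_{[F,Z]}(\e)\sim I(\e).$
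\end{proof}

\end{document}
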